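\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\upshape{(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}

\title{A one-phase algorithm for colouring locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Davies, Kang, Pirot and Sereni (2020): a graph of large maximum degree $\Delta$, no vertex of which lies in more than $t$ copies of a fixed fan, can be coloured with $\lfloor(1+\eps)\Delta/\log(\Delta/\sqrt t)\rfloor$ colours in randomised polynomial time.

The algorithm repeats a single recolouring step. Its analysis uses no local lemma, no concentration inequality and no hard-core model. It applies whenever $1/2\le t\le\Delta^2/C$ for a constant $C$, which extends the original range, and it also works for list and correspondence colouring.
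\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$q$-list assignment} $L$ of a graph $G=(V,E)$ gives each vertex $u$ a set $L(u)$ of $q$ colours. An \emph{$L$-colouring} selects a colour from each list so that adjacent vertices receive different colours. When all the lists are equal this is an ordinary proper $q$-colouring. For $k\ge3$, the \emph{fan} $F_k$ consists of a path on $k-1$ vertices and one further vertex adjacent to all of them, so $F_3$ is a triangle. Copies of a graph are counted as subgraphs, not necessarily induced, and $\log$ is the natural logarithm.

Graphs with sparse neighbourhoods need far fewer colours than the $\Delta+1$ that the greedy algorithm guarantees at maximum degree $\Delta$. Johansson~\cite{Joh96} showed that $O(\Delta/\log\Delta)$ colours suffice if there are no triangles, and Alon, Krivelevich and Sudakov~\cite{AKS99} extended this to graphs with few triangles at each vertex. Molloy~\cite{Mol19} lowered the triangle-free bound to $(1+o(1))\Delta/\log\Delta$ and attained it in polynomial time. Achlioptas, Iliopoulos and Sinclair~\cite{AIS19} then gave an algorithm that tolerates some triangles. Their result is the case $k=3$ of the main theorem of~\cite{DKPS20}, which is our subject.

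\begin{theorem}[Davies, Kang, Pirot and Sereni~{\cite[Theorem~5]{DKPS20}}]\label{thm:DKPS}
Let $k\ge3$ and $\eps>0$ be fixed, let $\Delta$ be large enough in terms of $k$ and $\eps$, and let $1/2\le t\le\Delta^{\frac{2\eps}{1+2\eps}}/(\log\Delta)^2$. If $G$ has maximum degree $\Delta$ and no vertex lies in more than $t$ copies of $F_k$, then $G$ has a proper colouring with at most $(1+\eps)\Delta/\log(\Delta/\sqrt t)$ colours. With high probability, a randomised algorithm finds one in polynomial time.
\end{theorem}

The proof in~\cite{DKPS20} has two phases. The first builds a partial colouring by resampling whole neighbourhoods from a hard-core model. It relies on local occupancy estimates, concentration for negatively correlated variables, an exact sampler for covers of graphs without long paths, a procedure for deleting edges and repairing the resulting conflicts, and the algorithmic local lemma of~\cite{AIS19}. The second phase completes the colouring with the Moser--Tardos algorithm.

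For the existence of the colouring a much shorter argument is known. Using a counting method of Rosenfeld~\cite{Ros20}, Hurley and Pirot~\cite{HP21} proved that lists of size $(1+o(1))\Delta/\log\rho$ suffice when every neighbourhood has average degree at most $d$ and $\rho=\Delta/(d+1)$ tends to infinity. Martinsson~\cite{Mar21} streamlined the triangle-free case; see also~\cite{BBCK21}. These proofs concern uniformly random colourings of the whole graph, and they do not supply the algorithm in Theorem~\ref{thm:DKPS}.

\subsection{Our contributions}

We prove both assertions of Theorem~\ref{thm:DKPS} by one elementary argument. It gives the bound of Hurley and Pirot in the following algorithmic form.

\begin{theorem}\label{thm:triangles}
For every $\eps>0$ there is $\rho_0$ with the following property. Let $G$ be an $n$-vertex graph of maximum degree $\Delta\ge1$ with at most $T$ triangles at each vertex, and suppose that $\rho\coloneqq\Delta^2/(\Delta+2T)\ge\rho_0$. Given any assignment $L$ of lists of size $\lfloor(1+\eps)\Delta/\log\rho\rfloor$, a randomised algorithm finds an $L$-colouring of $G$ in polynomial time with probability at least $1-2^{-n}$.
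\end{theorem}

A vertex in few fans is in few triangles, which leads to the next statement.

\begin{theorem}\label{thm:fans}
For every $k\ge3$ and $\eps>0$ there is $C$ with the following property. Let $G$ be an $n$-vertex graph of maximum degree $\Delta$ in which no vertex lies in more than $t$ copies of $F_k$, where $1/2\le t\le\Delta^2/C$. Given any assignment $L$ of lists of size $\lfloor(1+\eps)\Delta/\log(\Delta/\sqrt t)\rfloor$, a randomised algorithm finds an $L$-colouring of $G$ in polynomial time with probability at least $1-2^{-n}$.
\end{theorem}

\noindent
This contains Theorem~\ref{thm:DKPS}, where $t\le\Delta\le\Delta^2/C$ as soon as $\Delta\ge\max\{3,C\}$. The algorithm uses $O(n\Delta^2\log\Delta)$ arithmetic and dictionary operations. In particular $\Delta$ may grow with $n$, and the exponent does not depend on $k$; the bound in~\cite{DKPS20} has a factor $(k\Delta)^{O(k^3)}$. The general theorems on local occupancy in~\cite{DKPS20} are neither used nor reproved here.

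\subsection{Relation to earlier proofs}

The proofs in~\cite{Mol19,AIS19,DKPS20,HP21} recolour the neighbourhood of a vertex $v$ at random and estimate how many colours remain free for $v$. We instead choose the colour of $v$ first, and move only the neighbours that hold it. If one of them has too little room to move, we uncolour it and leave $v$ for later. There is then no need to estimate the number of free colours. We only count the ways to undo one step.

To our knowledge this step is new, but several ingredients are borrowed. The quantity we call the load of a colour, and the bound on the sum of the loads, come from Molloy's argument~\cite{Mol19}. The division of the neighbours into rigid and flexible ones is that of Hurley and Pirot~\cite{HP21}, whose proof is the closest to ours and also has no second phase. Uncolouring a rigid neighbour is the algorithmic counterpart of their use of Rosenfeld's induction. Backtracking on partial colourings is familiar from entropy compression~\cite{Mos09,EP13}. We analyse it with the charges of Achlioptas, Iliopoulos and Sinclair: Lemma~\ref{lem:termination} is in essence an easy special case of their convergence criterion~\cite{AIS19}, and we prove it directly.

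Two recent papers simplify related algorithms in other ways. Assadi and Yazdanyar~\cite{AY26} colour triangle-free graphs dynamically with a variant of Molloy's first phase and a greedy second phase. Davies and Tan~\cite{DT26} find large independent sets using single-vertex updates in place of exact sampling on neighbourhoods.

\subsection{Organisation}

Section~\ref{sec:method} describes the algorithm and proves a numerical condition for its success. Section~\ref{sec:application} deduces Theorems~\ref{thm:triangles} and~\ref{thm:fans}. Section~\ref{sec:conclusions} treats correspondence colouring.

\section{The method}\label{sec:method}

Throughout this section $G=(V,E)$ has $n$ vertices, maximum degree $\Delta$, and at most $T$ triangles at each vertex. We fix an ordering of $V$, a rational constant $\delta\in(0,1)$, and a $q$-list assignment $L$ with $1\le q\le\Delta$.

\begin{theorem}\label{thm:main}
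Suppose that
\begin{equation}\label{eq:condition}
  \delta^3q^2\ge16(\Delta+2T)\exp\left(\frac{\Delta}{(1-\delta)^2q}\right).
\end{equation}
Then, with probability at least $1-2^{-n}$, Algorithm~\ref{alg:colour} finds an $L$-colouring of $G$ within $n\log_2(2q)$ steps. Each step takes $O(\Delta^2)$ arithmetic and dictionary operations, and polynomial time.
\end{theorem}

\subsection{Notation}

For $U\subseteq V$, let $\Omega_U$ be the set of $L$-colourings of $G[U]$. These partial colourings are the states of the algorithm. Suppose that $U\ne V$, and let $v$ be the first vertex outside $U$. Write $N[v]=N(v)\cup\{v\}$, and for $u\in N(v)$ put $d(u)\coloneqq|N(u)\cap N[v]|$. Then
\begin{equation}\label{eq:degrees}
  \sum_{u\in N(v)}d(u)=\deg(v)+2|E(G[N(v)])|\le\Delta+2T.
\end{equation}

The \emph{exterior} of a state $\sigma\in\Omega_U$ is its restriction to $U\setminus N(v)$. For $u\in N(v)\cap U$, let $A(u)$ be the set of colours in $L(u)$ that the exterior does not use on any neighbour of $u$. Note that $\sigma(u)\in A(u)$. Call $u$ \emph{rigid} if $|A(u)|<d(u)/\delta$, and \emph{flexible} otherwise.

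For $c\in L(v)$, let $X(c)$ be the set of flexible vertices $u$ with $c\in A(u)$. The \emph{load} of $c$ is
\[ x(c)\coloneqq\sum_{u\in X(c)}\frac1{|A(u)|}, \]
and $c$ is \emph{light} if $x(c)\le\Delta/((1-\delta)q)$. Each flexible vertex contributes at most $1$ to the sum of all the loads, so that sum is at most $\Delta$. Therefore
\begin{equation}\label{eq:light}
  \text{at least $\delta q$ colours of $L(v)$ are light.}
\end{equation}
All of these notions depend only on $U$ and the exterior.

\subsection{The algorithm}

A \emph{step} is one pass through the main loop of Algorithm~\ref{alg:colour}. The words light and rigid refer to the state at the start of the step, and every random choice uses fresh randomness.

\begin{algorithm}[ht]
\caption{}\label{alg:colour}
\begin{algorithmic}[1]
  \State start with every vertex uncoloured
  \While{some vertex is uncoloured}
    \State let $v$ be the first uncoloured vertex
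    \State choose a light colour $c\in L(v)$ uniformly at random
    \State let $S$ be the set of neighbours of $v$ that have colour $c$
    \If{$S$ contains a rigid vertex}
      \State uncolour the first rigid vertex of $S$
    \Else
      \State uncolour all of $S$ and give $v$ the colour $c$
      \For{each $u\in S$ in order}
        \State give $u$ a uniformly random colour of $L(u)$ not currently used on $N(u)$\label{line:recolour}
      \EndFor
    \EndIf
  \EndWhile
\end{algorithmic}
\end{algorithm}

A step never changes the colours on $U\setminus N(v)$. So in line~\ref{line:recolour} a colour of $A(u)$ can be blocked only by one of the $d(u)$ vertices of $N(u)\cap N[v]$. As $u$ is flexible, its number of choices is at least
\begin{equation}\label{eq:choices}
  |A(u)|-d(u)\ge(1-\delta)|A(u)|>0.
\end{equation}
By~\eqref{eq:light} and~\eqref{eq:choices} every step can be carried out. The partial colouring stays proper, so if the algorithm stops then it has found an $L$-colouring of $G$.

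\subsection{Proving termination}

Let $P(\sigma,\tau)$ be the probability that a step from $\sigma$ ends at $\tau$. For $U\subsetneq V$ and $W\subseteq V$, define the \emph{charge}
\[ \gamma(U,W)\coloneqq\max_{\tau\in\Omega_W}\sum_{\sigma\in\Omega_U}P(\sigma,\tau). \]
Here and below, a maximum over the empty set is $0$.

\begin{lemma}\label{lem:termination}
Suppose that $w\ge1$ satisfies $\sum_{W\subseteq V}\gamma(U,W)\,w^{|W|-|U|}\le1/2$ for every $U\subsetneq V$. Then the algorithm makes at least $i$ steps with probability at most $q^n2^{-i}$.
\end{lemma}

\begin{proof}
Let $\mu_i(\sigma)$ be the probability that the algorithm makes at least $i$ steps and is in state $\sigma$ after $i$ steps. Put
\[ p_i(U)\coloneqq\max_{\sigma\in\Omega_U}\mu_i(\sigma)\qquad\text{and}\qquad\Phi_i\coloneqq\sum_{U\subseteq V}w^{|U|}p_i(U). \]
The initial state is the empty colouring, so $\Phi_0=1$. For $\tau\in\Omega_W$ we have
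\[ \mu_{i+1}(\tau)=\sum_{U\subsetneq V}\sum_{\sigma\in\Omega_U}\mu_i(\sigma)P(\sigma,\tau)\le\sum_{U\subsetneq V}p_i(U)\gamma(U,W). \]
Taking the maximum over $\tau$, multiplying by $w^{|W|}$ and summing over $W$ gives $\Phi_{i+1}\le\Phi_i/2$. Since $|\Omega_U|\le q^n$ and $w\ge1$, the probability in question is $\sum_\sigma\mu_i(\sigma)\le q^n\Phi_i\le q^n2^{-i}$.
\end{proof}

\subsection{Bounding the charges}

Fix $U\subsetneq V$ and let $v$ be the first vertex outside $U$. A step either removes a neighbour of $v$ from $U$ or adds $v$ to $U$, so only the following charges can be non-zero.

\begin{lemma}\label{lem:charges}
We have
\begin{enumerate}
  \item\label{itm:back} $\displaystyle\gamma(U,U\setminus\{u\})\le\frac{d(u)}{\delta^2q}$ for each $u\in N(v)\cap U$, and
  \item\label{itm:forward} $\displaystyle\gamma(U,U\cup\{v\})\le\frac1{\delta q}\exp\left(\frac{\Delta}{(1-\delta)^2q}\right)$.
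\end{enumerate}
\end{lemma}

\begin{proof}
Fix the final state $\tau$, and call $\sigma\in\Omega_U$ a \emph{predecessor} if $P(\sigma,\tau)>0$. We may assume that there is one. All predecessors agree with $\tau$ on $U\setminus N(v)$. They therefore share the same sets $A(u)$ and $X(c)$, the same rigid vertices and the same light colours.

In case~\ref{itm:back} the vertex $u$ is rigid, and a predecessor $\sigma$ is determined by $\sigma(u)\in A(u)$. Hence there are at most $d(u)/\delta$ predecessors. To move from $\sigma$ to $\tau$ the algorithm must choose $c=\sigma(u)$, which by~\eqref{eq:light} has probability at most $1/(\delta q)$. This proves~\ref{itm:back}.

In case~\ref{itm:forward} the chosen colour must be $c=\tau(v)$, and so this colour is light. A predecessor $\sigma$ is determined by its set $S\subseteq X(c)$, because $\sigma$ equals $c$ on $S$ and agrees with $\tau$ on $U\setminus S$. To move from $\sigma$ to $\tau$ the algorithm must choose $c$ and then give each $u\in S$ the colour $\tau(u)$. By~\eqref{eq:light} and~\eqref{eq:choices},
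\begin{align*}
  \sum_{\sigma\in\Omega_U}P(\sigma,\tau)
  &\le\frac1{\delta q}\sum_{S\subseteq X(c)}\prod_{u\in S}\frac1{(1-\delta)|A(u)|}\\
  &=\frac1{\delta q}\prod_{u\in X(c)}\left(1+\frac1{(1-\delta)|A(u)|}\right)
  \le\frac1{\delta q}\exp\left(\frac{x(c)}{1-\delta}\right).
\end{align*}
As $c$ is light, this proves~\ref{itm:forward}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w\coloneqq4(\Delta+2T)/(\delta^2q)$, which is at least $1$ because $q\le\Delta$. By Lemma~\ref{lem:charges}, \eqref{eq:degrees} and~\eqref{eq:condition}, every $U\subsetneq V$ satisfies
\[ \sum_{W\subseteq V}\gamma(U,W)\,w^{|W|-|U|}
  \le\frac{\Delta+2T}{\delta^2qw}+\frac{w}{\delta q}\exp\left(\frac{\Delta}{(1-\delta)^2q}\right)\le\frac14+\frac14. \]
Lemma~\ref{lem:termination} with $i=\lceil n\log_2(2q)\rceil$ gives the bound on the number of steps.

To implement a step, keep the uncoloured vertices in a search tree. For each $u\in N(v)$, scanning $N(u)$ and $L(u)$ suffices to find $d(u)$ and $A(u)$, to add the contribution of $u$ to the loads, and later to recolour $u$ if required. This is $O(\Delta^2)$ operations in all, counting a uniform choice among at most $q$ items as one operation. The loads are at most $\Delta$ and have common denominator $q!$, so they can be computed and compared exactly in polynomial time.
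\end{proof}

\section{Application to graphs with few triangles or fans}\label{sec:application}

It remains to check~\eqref{eq:condition}.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Choose a rational $\delta\in(0,1)$, depending only on $\eps$, such that
\[ \theta\coloneqq\frac1{(1-\delta)^2(1+\eps/2)}<1. \]
Let $q\coloneqq\lfloor(1+\eps)\Delta/\log\rho\rfloor$. Since $\Delta\ge\rho$, the ratio $\Delta/\log\rho$ tends to infinity with $\rho$. So if $\rho_0$ is large enough then $(1+\eps/2)\Delta/\log\rho\le q\le\Delta$, and hence
\[ \frac{q^2}{\Delta+2T}\ge\frac{\rho}{(\log\rho)^2}\qquad\text{and}\qquad\exp\left(\frac{\Delta}{(1-\delta)^2q}\right)\le\rho^\theta. \]
Thus~\eqref{eq:condition} follows from $\delta^3\rho^{1-\theta}\ge16(\log\rho)^2$, which holds for all large $\rho$. Now apply Theorem~\ref{thm:main}.
\end{proof}

To pass from fans to triangles we use a cruder form of the edge count in~\cite[Section~3]{DKPS20}, which does not need the Erd\H{o}s--Gallai theorem.

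\begin{lemma}\label{lem:fans}
A vertex $v$ of degree at most $\Delta$ that lies in at most $t$ copies of $F_k$ lies in at most $(k-3)\Delta+t$ triangles.
\end{lemma}

\begin{proof}
Distinct paths on $k-1$ vertices in $G[N(v)]$ give distinct copies of $F_k$ containing $v$. So deleting at most $t$ edges from $G[N(v)]$ leaves a graph $H$ with no such path. In any non-empty subgraph of $H$, an end of a longest path has all its neighbours on that path, and so has degree at most $k-3$. Removing such vertices one at a time shows that $H$ has at most $(k-3)\Delta$ edges. The triangles at $v$ correspond to the edges of $G[N(v)]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
We may assume that $C\ge1$. By Lemma~\ref{lem:fans} there are at most $T\coloneqq(k-3)\Delta+t$ triangles at each vertex. Since $1/\sqrt2\le\sqrt t\le\Delta$,
\[ \Delta+2T=(2k-5)\Delta+2t\le\bigl(\sqrt2(2k-5)+2\bigr)\Delta\sqrt t\le3k\Delta\sqrt t. \]
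Writing $f\coloneqq\Delta/\sqrt t\ge\sqrt C$, we get $\rho=\Delta^2/(\Delta+2T)\ge f/(3k)$. If $C$ is large enough in terms of $k$ and $\eps$, then $\rho$ exceeds the threshold of Theorem~\ref{thm:triangles} for $\eps/2$, and
\[ \frac{(1+\eps/2)\Delta}{\log\rho}\le\frac{(1+\eps/2)\Delta}{\log f-\log(3k)}\le\frac{(1+\eps)\Delta}{\log f}. \]
Discard any surplus colours from the lists and apply Theorem~\ref{thm:triangles} with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

Distinct paths on $k-1$ vertices in $G[N(v)]$ also give distinct cycles of length $k$ through $v$. Hence Lemma~\ref{lem:fans} and Theorem~\ref{thm:fans} hold with the $k$-cycle in place of $F_k$. This covers the form of the result announced in the abstract of~\cite{DKPS20}.

Theorems~\ref{thm:triangles}, \ref{thm:fans} and~\ref{thm:main} also hold for the correspondence colouring of Dvo\v{r}\'ak and Postle~\cite{DP18}. There each edge $uu'$ carries a matching between $L(u)$ and $L(u')$, and two matched colours may not both be selected. In the definition of $A(u)$ and in line~\ref{line:recolour}, a neighbour now blocks the colour of $L(u)$ matched to its own, if there is one. Let $X(c)$ consist of the flexible $u$ for which $c$ is matched to a colour of $A(u)$, and let $S$ consist of the neighbours of $v$ whose colour is matched to $c$. The estimates used equality of colours in four places, and the matching condition serves in each.
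\begin{enumerate}
  \item A flexible vertex $u$ lies in $X(c)$ for at most $|A(u)|$ colours $c$. This gives~\eqref{eq:light}.
  \item Each neighbour of $u$ blocks at most one colour of $A(u)$. This gives~\eqref{eq:choices}.
  \item At most one $c\in L(v)$ is matched to $\sigma(u)$. This gives Lemma~\ref{lem:charges}\ref{itm:back}.
  \item At most one colour of $L(u)$ is matched to $c$, so $S$ still determines a predecessor. This gives Lemma~\ref{lem:charges}\ref{itm:forward}.
\end{enumerate}
The rest of the proof is unchanged.

Davies, Kang, Pirot and Sereni obtained different ranges of $t$ for ordinary, list and correspondence colouring, and for existence and efficient construction. For instance, their algorithm for correspondence colouring requires $t<1$. They asked whether these differences are essential~\cite[Section~4]{DKPS20}. For existence, the work of Hurley and Pirot~\cite{HP21} shows that they are not. By Theorem~\ref{thm:fans} and the remarks above, the same is true for efficient construction: one algorithm handles all three kinds of colouring for $1/2\le t\le\Delta^2/C$.

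\end{document}
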